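\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Constraints on inflation in the Einstein frame with an arbitrary
dilaton coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density perturbation constrains the inflaton potential in Brans-Dicke
gravity about as strongly as in Einstein gravity. We extend these
constraints to a massless dilaton with an arbitrary coupling function,
working to leading order in slow roll. For new inflation-type and chaotic
type potentials we derive optimal upper bounds on the self-coupling, which
show that no coupling function removes the fine-tuning. We also derive
optimal bounds on the spectral index and the tensor-to-scalar ratio in terms
of one number, the factor by which the dilaton coupling grows after horizon
crossing. They exclude Coleman-Weinberg new inflation and every convex
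chaotic potential whenever the coupling does not grow, and hence for every
value of the Brans-Dicke parameter. Conversely, we give one explicit theory
with a massless dilaton in which the new, quadratic and quartic models all
agree with the microwave background and with present tests of gravity.
\end{abstract}
\maketitle

\section{Introduction}

Inflation \cite{guth} stretches the vacuum fluctuations of light fields
beyond the Hubble radius, and these later grow into the structure that we
observe. The measured spectrum therefore tests both the inflaton potential
and the theory of gravity at that epoch. The new and chaotic models
\cite{models} were formulated in Einstein gravity, where they need a very
small self-coupling. Such flatness is required of slow-roll potentials quite
generally \cite{afg}. Extended inflation \cite{las} brought in the
Brans-Dicke (BD) field, or dilaton, whose fluctuations also contribute to
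the density perturbation. This contribution was computed by Starobinsky and
Yokoyama \cite{sy} for a constant coupling and by Garc\'{\i}a-Bellido and
Wands \cite{gbw} for a general one; see also \cite{sty}. Gong \cite{gong}
applied the constant coupling result in the Einstein frame. For a BD
parameter $\omega\approx10^3$ he found $\lambda<4.4\times10^{-14}$ for new
inflation and $\lambda_4<10^{-13}$ for quartic chaotic inflation. He
concluded that the dilaton does not remove the fine-tuning.

The shape of the spectrum is now known as well as its amplitude. We use
\cite{planck,data}
\begin{equation}
\label{data}
A_s=2.1\times10^{-9},\qquad n_s=0.9682\pm0.0032,\qquad r<0.034\ (95\%).
\end{equation}
Including the DESI data moves $n_s$ to $0.9728\pm0.0029$ \cite{data}. In
Einstein gravity, new inflation is now too red \cite{bcl} and chaotic
inflation gives too large an $r$. A spectator field can lower $r$
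\cite{spectator}, and a non-minimally coupled spectator that drives a second
stage of inflation can save the quadratic model \cite{kort}. For a massless
dilaton, the closest work is that of Hyun {\it et al.} \cite{hkpt,hkkpt},
who studied quadratic and quartic non-minimal couplings. They revived the
potentials $\psi^n$ with $n\le2/3$, but not those with $n\ge1$. They also
found that $n_s$ could not be raised enough to save the red models that they
examined.

Here we treat all coupling functions at once. The bounds on the
self-couplings are Eqs.~(\ref{lambound}) and (\ref{lamn}). The bounds on the
shape of the spectrum are Eqs.~(\ref{tiltbound}) and (\ref{rbound}).
Section~\ref{step} gives a coupling function that revives all three
potentials constrained in \cite{gong}. These bounds and this example are, to
our knowledge, new. The perturbation formula from which they follow is that
of \cite{sy,gbw}, and we rederive it in the form that we need.

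In units with $8\pi G=1$, the Einstein frame Lagrangian is
\begin{equation}
\label{lag}
{\cal L}=\sqrt{-g}\left[\frac12R-\frac12(\partial\sigma)^2
-\frac{(\partial\psi)^2}{2F(\sigma)}-\frac{V(\psi)}{F^2(\sigma)}\right],
\end{equation}
where $\sigma$ is the dilaton, $\psi$ is the inflaton and $F>0$. We measure
the strength of the dilaton coupling by
\begin{equation}
\beta=\frac{d\ln F}{d\sigma},\qquad b=2\beta^2=\frac{4}{2\omega+3}.
\end{equation}
BD gravity has constant $\beta$. Let $\tau$ be the number of $e$-foldings
since the pivot scale crossed the horizon, and let a dot denote $d/d\tau$.
The subscripts $*$ and $e$ refer to $\tau=0$ and to the end of inflation,
$\tau=N$. We assume that both fields roll slowly, so that
\begin{equation}
\label{sr}
3H^2=\frac{V}{F^2},\qquad \dot\sigma=2\beta,\qquad
\dot\psi=-F\frac{V'}{V}.
\end{equation}
It follows that $\dot F=bF\ge0$. We take $b_*>0$; Einstein gravity is the
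limit of vanishing constant coupling. Any positive history $b(\tau)$ is
produced by some coupling function, namely the one given parametrically by
$\sigma=\int\sqrt{2b}\,d\tau$ and $\ln F=\int b\,d\tau$.

We assume that the inflaton ends inflation, at $\psi=\psi_e$. We rescale
$\psi$ and $V$ so that $F_e=1$, and write $x=F_*<1$. With
$g(\psi)=\int d\psi\,V/V'$, Eq.~(\ref{sr}) gives
\begin{equation}
\label{traj}
g(\psi_*)-g(\psi_e)=\int_0^NF\,d\tau .
\end{equation}
It is convenient to add a constant $N_e$ of order one, fixed below for each
potential, and to define
\begin{equation}
\label{S}
S=N_e+\int_0^NF\,d\tau .
\end{equation}
In Einstein gravity $S=N+N_e$.

The curvature perturbation $\zeta$ is the perturbation of the expansion up
to a late surface of uniform density \cite{deltaN}. Trajectories arriving at
$\psi_e$ are labeled by $F_e$ alone. To first order, everything that happens
afterwards is therefore described by one constant $\nu$:
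\begin{equation}
\label{nu}
\zeta=\delta N-\nu\,\delta\ln F_e .
\end{equation}
We define
\begin{equation}
c=1-\nu b_e,\qquad z=cx,\qquad \tilde N=N+\max(N_e,\nu/c),
\end{equation}
and we assume $\nu\ge0$ and $c>0$, with $\nu/c$ of order one. The formula
used in \cite{gong} has $\nu=0$. Instantaneous conversion of the energy
$V(\psi_e)/F_e^2$ to radiation gives $\nu=1/2$. The uniform density surface
of \cite{gbw,hkpt} gives $\nu/c=2(V/V')_e^2$, which is of order one for
chaotic inflation. Strongly modulated reheating is not covered.

Let $\delta\sigma(\tau)$ be the variation of the dilaton at fixed $\tau$.
Varying Eq.~(\ref{traj}) and $F_e$, we get
\[
\delta N=g'_*\delta\psi_*-\int_0^NF\beta\,\delta\sigma\,d\tau,\qquad
\delta\ln F_e=b_e\,\delta N+\beta_e\,\delta\sigma(N),
\]
and hence
\begin{equation}
\label{zeta0}
\zeta=c\,g'_*\delta\psi_*-c\int_0^NF\beta\,\delta\sigma\,d\tau
-\nu\beta_e\,\delta\sigma(N).
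\end{equation}
The dilaton equation is autonomous, so
$\delta\sigma=\delta\sigma_*\,\beta/\beta_*$. Using $2F\beta^2=\dot F$, we
find
\begin{equation}
\label{zeta}
\zeta=c\,g'_*\delta\psi_*-\frac{1-z}{2\beta_*}\,\delta\sigma_* .
\end{equation}
The fluctuations $\delta\sigma_*$ and $\delta\psi_*$ are independent, with
spectra $(H_*/2\pi)^2$ and $x(H_*/2\pi)^2$, so they add in
quadrature.\footnote{They are added linearly in \cite{gong}. The numbers
there also refer to $\frac25\sqrt{A_s}=10^{-5}$, which makes $A_s$ smaller
than the measured value by a factor 3.4.} The tensor spectrum is
$2H_*^2/\pi^2$. Therefore
\begin{equation}
\label{spec}
A_s=\frac{V_*}{12\pi^2x^2}(Q_\psi+Q_\sigma),\qquad
r=\frac{8}{Q_\psi+Q_\sigma},
\end{equation}
where
\begin{equation}
\label{Q}
Q_\psi=c^2x\,g_*'^2,\qquad Q_\sigma=\frac{(1-z)^2}{2b_*}.
\end{equation}
Let $w=rQ_\sigma/8$ be the fraction of the power due to the dilaton.
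Differentiating Eq.~(\ref{spec}) along the trajectory at fixed $c$ gives
\begin{subequations}
\label{tilt}
\begin{gather}
1-n_s=(1-w)\,t_\psi+w\,t_\sigma,\\
t_\psi=b_*+x\mu_*,\qquad
t_\sigma=\frac{x}{g_*'^2}+\frac{2b_*}{1-z}+\left(\frac{\dot b}{b}\right)_*,
\end{gather}
\end{subequations}
where $\mu=3V'^2/V^2-2V''/V$ is the value of $1-n_s$ in Einstein gravity.

The shape of the spectrum will be controlled by the growth factor
\begin{equation}
K=\max_{0\le\tau\le N}\frac{b(\tau)}{b_*}\ge1 .
\end{equation}
We call a theory with $d\beta/d\sigma\le0$ an attractor theory. Since
$\dot b/b=4\,d\beta/d\sigma$, such a theory has $K=1$. This class contains
BD gravity for every $\omega$, and the quadratic coupling with which Damour
and Nordtvedt \cite{dn} obtained relaxation toward Einstein gravity.

We shall need one preliminary estimate. We have $\ln(1/x)\le Kb_*N$ and
$\ln(1/c)\le\nu b_e/c\le Kb_*\nu/c$. Adding these, and then using
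$(1-z)^2\le1-z\le\ln(1/z)$, we obtain
\begin{equation}
\label{prelim}
y\equiv\ln\frac1z\le Kb_*\tilde N,\qquad w\le\frac{K\tilde Nr}{16}.
\end{equation}

Below we take $N=55$ for the amplitudes and allow $\tilde N\le60$ when
excluding models. Solar system bounds on $\omega$ are not imposed until
Sec.~\ref{step}. We call a bound optimal if solutions of Eq.~(\ref{sr}) come
arbitrarily close to it when $N_e$ and $\nu$ are neglected. Some of these
solutions have a sudden change in $b$, so an additional restriction on
$\dot b/b$ could tighten the corresponding bounds.

\section{New Inflation-Type Potentials}

The Coleman-Weinberg potential \cite{cw} is
\begin{equation}
\label{cw}
V=\frac{B\eta^4}{2}-B\psi^4\left(L+\frac12\right),\qquad
L=\ln\frac{\eta^2}{\psi^2}.
\end{equation}
To bound the self-coupling we use, as in \cite{gong}, the small-field form
$V=V_0-\lambda\psi^4/4$ with $\lambda\psi^4\ll V_0$. Then
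$g=V_0/(2\lambda\psi^2)$. We choose $N_e=g(\psi_e)$, which is $3/2$ if
inflation ends at $|V''|=V$, so that $S=g(\psi_*)$. Since
$V_0g'^2=8\lambda g^3$, Eq.~(\ref{spec}) becomes
\begin{equation}
\label{lam}
c^2\lambda=\frac{3\pi^2}{2}A_s(1-w)\frac{x}{S^3}.
\end{equation}
The Einstein value, without $N_e$, is
$\lambda_E=3\pi^2A_s/(2N^3)=1.9\times10^{-13}$.

Consider any coupling function for which $b\le\epsilon$ during the last $N$
$e$-foldings. Put $v=1/x$, so that $\ln v\le\epsilon N$. We have
$F\ge\max(x,e^{-\epsilon(N-\tau)})$, and integration gives
\[
\epsilon vS\ge D(v)\equiv\epsilon N+v-1-\ln v .
\]
Hence $x/S^3\le\epsilon^3v^2/D^3$. The derivative of $v^2/D^3$ has the sign
of
\[
2D-3(v-1)=2\epsilon N-(v-1)-2\ln v,
\]
which decreases with $v$. There is thus a single maximum, at the zero $v=u$
of this expression, and $D(u)=\frac32(u-1)$. We conclude that
\begin{equation}
\label{lambound}
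c^2\lambda\le\frac{4\pi^2}{9}A_s\frac{\epsilon^3u^2}{(u-1)^3},\qquad
u-1+2\ln u=2\epsilon N .
\end{equation}
This bound is optimal. To approach it, let $b$ be very small until
$\tau=N-\epsilon^{-1}\ln u$ and equal to $\epsilon$ afterwards. Then take
$V_0\to0$, so that $r$ and $w$ tend to zero.

As $\epsilon\to0$, the right hand side of Eq.~(\ref{lambound}) tends to
$\lambda_E$. For $\epsilon=0.1$, that is $\omega\ge18.5$, we have $u=7.87$
and
\begin{equation}
c^2\lambda<1.8\times10^{-12}.
\end{equation}
The extremal history has $1-n_s=3x/S=2\epsilon/(u-1)=0.029$, so the measured
tilt does not improve this number. Even the formal value at $\epsilon=1$,
where the expansion stops accelerating, is below $10^{-10}$. A slowly
rolling dilaton can thus gain about one order of magnitude in $\lambda$, but
it cannot remove the fine-tuning.

In an attractor theory the gain is smaller. There $\ln F$ is concave in
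$\tau$, so $F\ge x^{1-\tau/N}$ and $S\ge N(1-x)/\ln(1/x)$. This gives
\begin{equation}
c^2\lambda\le\lambda_E\max_{s>0}\frac{s^3e^{-s}}{(1-e^{-s})^3}
=1.68\,\lambda_E .
\end{equation}
The maximum is at $s=2.15$ and is reached by BD gravity. It corresponds to
the optimum near $\beta=0.13$ noticed in \cite{gong}.

We turn to the tilt. Suppose that in Einstein gravity the potential gives
$1-n_s\ge q/(N+N_e)$ for every $N$. By Eq.~(\ref{traj}), this means
\begin{equation}
\label{qcond}
\mu_*\ge q/S .
\end{equation}
The small-field quartic satisfies this with equality and $q=3$. The full
potential (\ref{cw}) also satisfies it with $q=3$. To see this, put
$h=-V/(2V'')$, so that $\mu\ge1/h$. From $V'=-4B\psi^3L$,
$V''=-4B\psi^2(3L-2)$ and $V'''=-8B\psi(3L-5)$ we find
\[
\frac{dh}{dg}=\frac{V'V'''}{2V''^2}-\frac{V'^2}{2VV''}
=\frac13-\frac{1}{3L-2}\left[\frac{3L+4}{3(3L-2)}
-\frac{4L^2}{e^{2L}-1-2L}\right].
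\]
The first term in the bracket exceeds $1/3$. The second decreases with $L$
and equals $0.323$ at $L=2$. Hence $dh/dg<1/3$ for $L\ge2$, and $h_*\le S/3$
with $N_e=3h(\psi_e)=3/2$. For the value $\eta=2\times10^{15}$~GeV used in
\cite{gong}, inflation ends at $L\approx20$, well inside this range.

Now $F\le xe^{Kb_*\tau}$ for $\tau\le N$, and $1\le xe^{Kb_*\tau}$ for
$\tau\ge N$. With $s=Kb_*\tilde N$, it follows that
\[
\frac Sx\le\int_0^{\tilde N}e^{Kb_*\tau}d\tau=\tilde N\,\frac{e^s-1}{s}.
\]
Substituting this and Eq.~(\ref{qcond}) into $t_\psi$, we obtain for every
coupling function
\begin{equation}
\label{tiltbound}
t_\psi\ge\frac{\Theta_q(K)}{\tilde N},\qquad
\Theta_q(K)=\inf_{s>0}\left[\frac{qs}{e^s-1}+\frac sK\right].
\end{equation}
For the quartic this bound is optimal. It is approached when $b$ rises to
$Kb_*$ just after horizon crossing and then stays constant.

The function in brackets is convex in $s$. Its minimum gives
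$\Theta_3(1)=2.746$, at $s=1.04$, and $\Theta_3(1.4)=2.35$. Also, since
$s/(e^s-1)\ge1-s/2$, we have $\Theta_q(K)=q$ whenever $qK\le2$. For plateau
potentials with $q=2$, an attractor dilaton therefore cannot raise the index
of the inflaton contribution above $1-2/\tilde N$.

It remains to control the dilaton contribution to the tilt. Take an
attractor theory with $V_0\le3\times10^{-16}$, which includes the grand
unified value of \cite{gong}. Slow roll requires $|\dot b/b|\le1$, so
$t_\sigma\ge-1$. There are two cases.
\begin{itemize}
\item If $x\ge0.01$, then $r=2V_*/(3\pi^2x^2A_s)<10^{-4}$, and
Eq.~(\ref{prelim}) gives $w<4\times10^{-4}$. Moreover
$t_\psi\ge2.745/60>0.0457$.
\item If $x<0.01$, then $t_\psi\ge b_*\ge(\ln100)/N>0.0767$. The limit
$r<0.034$ gives $w\le r/(16b_*)<0.028$.
\end{itemize}
In both cases $1-n_s\ge(1-w)t_\psi-w>0.045$, that is,
\begin{equation}
n_s<0.955 .
\end{equation}
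This is more than four standard deviations below Eq.~(\ref{data}). New
inflation is thus excluded in every attractor theory, whatever the value of
$\lambda$. When $w$ is negligible, coming within two standard deviations
requires $\Theta_3(K)\le2.29$, and hence $K>1.4$.

\section{Chaotic Type Potentials}

For $V=\lambda_n\psi^n/n$ we have $g=\psi^2/(2n)$. We again choose
$N_e=g(\psi_e)$, which is $n/4$ if inflation ends at $V'^2=2V^2$. Then
$\psi_*^2=2nS$. Equation~(\ref{spec}) gives $V_*=\frac32\pi^2A_srx^2$, and
so
\begin{equation}
\label{lamexact}
\lambda_n=\frac{3\pi^2n}{2}\,\frac{A_s\,r\,x^2}{(2nS)^{n/2}}.
\end{equation}
Because $F$ never decreases, $S\ge xN$. For $n\le4$, every coupling function
therefore satisfies
\begin{equation}
\label{lamn}
\lambda_n\le\frac{3\pi^2n}{2}\,\frac{A_s\,r}{(2nN)^{n/2}}.
\end{equation}
This uses only the background and the tensor amplitude, so it holds for any
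$\nu$. For $r$ below the Einstein value it is optimal: let $x\to1$, and
adjust $b_*$ so that $Q_\sigma$ gives the required $r$. Numerically,
\begin{equation}
\lambda_2<9.7\times10^{-12},\qquad \lambda_4<2.2\times10^{-14}.
\end{equation}
The limits of \cite{gong}, obtained for one value of $\omega$, are
$2\times10^{-11}$ and $10^{-13}$ in our normalization.

Next we ask when $r$ can be as small as observed. Here we allow any
potential with $V,V'>0$ for which $V^{1/n}$ is convex. The case $n=1$
contains all convex potentials. The convexity condition is
$VV''/V'^2\ge1-1/n$, or equivalently
\[
\frac{d(g'^2)}{dg}=2g''\le\frac2n .
\]
Choose $N_e=ng'^2(\psi_e)/2$, which agrees with the choice above for a power
law. Integration then gives $g_*'^2\le2S/n$, and so
\begin{equation}
\label{Qpsi}
Q_\psi\le\frac{2z}{n}\,cS .
\end{equation}
The function $\min(1,ze^{Kb_*\tau})$ is at least $cF$ for $\tau\le N$, and
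at least $c$ for $\tau\ge N$. By Eq.~(\ref{prelim}) it reaches 1 no later
than $\tau=\tilde N$. Hence
\[
cS\le\int_0^{\tilde N}\min(1,ze^{Kb_*\tau})\,d\tau
=\tilde N-\frac{y-1+z}{Kb_*}.
\]
Put $\theta=y/(Kb_*\tilde N)$, which lies between 0 and 1. Adding $Q_\sigma$
to Eq.~(\ref{Qpsi}) and multiplying by $n/(2\tilde N)$, we find
\[
\frac{4n}{r\tilde N}\le(1-\theta)\,z
+\theta\,\frac{1-z}{y}\left[z+\frac{nK}{4}(1-z)\right].
\]
The right hand side is a weighted mean of two numbers. The first is at most
1, and the second tends to 1 as $y\to0$. We arrive at
\begin{equation}
\label{rbound}
r\ge\frac{4n}{\tilde N\,\Phi(nK)},\qquad
\Phi(\kappa)=\sup_{s>0}\frac{1-e^{-s}}{s}
\left[e^{-s}+\frac\kappa4(1-e^{-s})\right].
\end{equation}
The bound is optimal. All the steps become equalities for a power law
potential when $b$ rises to $Kb_*$ just after horizon crossing and then
stays constant.

With $d=1-e^{-s}$, the function being maximized is
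\[
\frac{d+(\kappa/4-1)d^2}{d+d^2/2+d^3/3+\cdots}.
\]
It follows that $\Phi(\kappa)=1$ for $\kappa\le6$ and $\Phi(\kappa)>1$ for
$\kappa>6$. The Einstein bound $r\ge4n/\tilde N$ thus holds throughout the
class exactly when $nK\le6$. In particular, every attractor theory has
\begin{equation}
r\ge0.066\ \ (V\ {\rm convex}),\qquad r\ge0.13\ \ (n=2),\qquad
r\ge0.26\ \ (n=4).
\end{equation}
All three are excluded by Eq.~(\ref{data}).

More generally, $r<0.034$ requires $\Phi(nK)>1.96\,n$. Since $\Phi$ is
nondecreasing and $\Phi(17)=1.93$, a convex potential can be viable only if
\begin{equation}
\label{K17}
K>17 .
\end{equation}
This sheds light on the negative result of \cite{hkpt} for $n\ge1$. Their
quadratic coupling has a nearly constant $\dot b/b$, so the growth
(\ref{K17}) adds $(\ln K)/N>0.047$ to $t_\sigma$.

The exclusion extends to any number of dilatons \cite{def}. Let their target
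space have an arbitrary Riemannian metric, let the Hessian of $\ln F$ be
nonpositive, and retain Eq.~(\ref{nu}). Then Eq.~(\ref{zeta0}) holds with
the vector $\beta=\nabla\ln F$, and $b=2|\beta|^2$. The linearized dilaton
equation gives
\[
\frac{d}{d\tau}|\delta\sigma|^2
=4\,\delta\sigma^i\delta\sigma^j\,\nabla_i\nabla_j\ln F\le0 .
\]
By the Cauchy-Schwarz inequality,
\begin{align*}
Q_\sigma&\le\left(c\int_0^NF|\beta|\,d\tau+\nu|\beta_e|\right)^2\\
&\le\left(c\int_0^NF\,d\tau+\nu\right)\frac{c(1-x)+\nu b_e}{2}
\le\frac{\tilde N(1-z)}{2}.
\end{align*}
Equation~(\ref{Qpsi}) gives $Q_\psi\le2z\tilde N/n$. Adding the two
estimates, we get
\begin{equation}
r\ge\frac{4\min(n,4)}{\tilde N}.
\end{equation}
The derivations of Eqs.~(\ref{lambound}) and (\ref{lamn}) also apply
unchanged to several dilatons, with no condition on the Hessian.

These exclusions rely on $N_e$ being of order one. They do not apply to
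hybrid models, in which another field ends inflation while $V/V'$ is still
large.

\section{Step Type Coupling Function}
\label{step}

The preceding bounds indicate what a viable theory must do. The coupling has
to grow after horizon crossing. To keep $t_\sigma$ small, it must grow
slowly while the observed scales leave the horizon. To pass tests of gravity
without a dilaton mass, it must be very small today. We meet all three
requirements with a broad step in $F$. Sudden steps in the Planck mass were
studied in \cite{abmv} as a source of spectral features, and localized steps
were proposed in \cite{zfhg} as a way to raise $n_s$.

We specify the theory by its BD function, $2\omega(F)+3=4F/W(F)$, so that
$\dot F=W(F)$. We take
\begin{equation}
\label{W}
W(F)=
\begin{cases}
\frac23\left(F-\frac25\right)(1-F), & F_c\le F<1,\\[2pt]
W_c+\gamma\,(F-F_c), & F_c-W_c/\gamma<F\le F_c .
\end{cases}
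\end{equation}
Here $\gamma=0.015$, $F_c=0.4+0.6/(1+e^{7.2})=0.40045$, and continuity fixes
$W_c=1.789\times10^{-4}$. The corner at $F_c$ can be rounded with an
arbitrarily small effect on the numbers below.

Let the dilaton pass $F_c$ at $\tau=12$. Independently of the inflaton
potential, the solution is
\begin{equation}
F(\tau)=
\begin{cases}
F_c-\dfrac{W_c}{\gamma}\left(1-e^{\gamma(\tau-12)}\right), & \tau\le12,\\[8pt]
0.4+\dfrac{0.6}{1+e^{-0.4(\tau-30)}}, & \tau\ge12 .
\end{cases}
\end{equation}
At $N=55$ we have $1-F_e=3\times10^{-5}$ and $b_e=1.09\times10^{-5}$. We may
therefore set $F_e=c=1$. At horizon crossing,
\begin{equation}
x=0.3985,\qquad b_*=3.75\times10^{-4},\qquad
(\dot b/b)_*=\gamma-b_*=0.01462,
\end{equation}
which gives $Q_\sigma=482.4$. The integral in Eq.~(\ref{S}) is
\[
\int_0^{55}F\,d\tau=4.793+17.2+\frac32\ln\frac{1+e^{10}}{1+e^{-7.2}}=36.99 .
\]

The dilaton rolls slowly throughout. On the upper branch of Eq.~(\ref{W}),
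\[
b=\frac23\left(\frac75-F-\frac{2}{5F}\right),\qquad
\frac{\dot b}{b}=\frac23\left(\frac{2}{5F}-F\right).
\]
Hence the maximum of $b$ is $0.090$, so that $K\approx240$, and
$|\dot b/b|\le0.4$. Apart from the usual inflaton terms, the neglected
acceleration of the dilaton is a fraction
$\frac13|\dot b/(2b)-b|\le0.07$ of the friction term.

For the power laws, $Q_\psi=2xS/n$ and $\mu_*=(n+2)/(2S)$. For new inflation
$\mu_*=3/S$, and we take $V_0=2\times10^{-16}$. Equations~(\ref{spec}),
(\ref{tilt}), (\ref{lam}) and (\ref{lamexact}) then give
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}l}
\hline\hline
$V$ & $S$ & $w$ & $n_s$ & $r$ & self-coupling\\
\hline
$V_0-\lambda\psi^4/4$ & 38.49 & $<10^{-5}$ & 0.9686 & $4\times10^{-8}$
& $\lambda=2.2\times10^{-13}$\\
$\lambda_2\psi^2/2$ & 37.49 & 0.970 & 0.9736 & 0.016
& $\lambda_2=1.1\times10^{-12}$\\
$\lambda_4\psi^4/4$ & 37.99 & 0.985 & 0.9632 & 0.016
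& $\lambda_4=3.5\times10^{-15}$\\
\hline\hline
\end{tabular}
\end{center}
All three models satisfy the limit on $r$ and lie within two standard
deviations of the measured $n_s$ in Eq.~(\ref{data}). The first two also
agree with the value that includes DESI. For the quartic model, the choice
$\gamma=0.006$ gives $n_s=0.972$ and $r=0.018$, which agrees with that value
too.

The step acts in two different ways. In new inflation the inflaton still
produces the perturbation, and the step reduces its tilt from $3/56.5$ to
about $3x/S$. In chaotic inflation the dilaton produces the perturbation,
because its fluctuations change the time at which the step occurs.

At the end of inflation $\omega=2/b_e-3/2=1.8\times10^5$. This already
satisfies the Cassini bound $\omega>4\times10^4$ \cite{cassini} and the
pulsar bound $\omega\gtrsim1.4\times10^5$ \cite{voisin}. Moreover, $F=1$ is
a quadratic maximum of $F(\sigma)$, toward which the dilaton relaxes
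afterwards \cite{dn}. The surviving fluctuation of the gravitational
constant is
\[
\delta\ln F_e=b_e\left(g'_*\delta\psi_*
+\frac{x\,\delta\sigma_*}{2\beta_*}\right),
\]
which is only of order $10^{-5}\zeta$. In the chaotic models,
differentiating the dilaton coefficient in Eq.~(\ref{zeta}) once more gives
the estimate $\frac65f_{NL}\approx(\dot b/b)_*/[2(1-x)]\approx0.01$.

We end with the limitations and a comparison with earlier work. All our
results are of leading order in slow roll, and we have not integrated the
full field equations. The function (\ref{W}) was built for the purpose and
is not derived from a fundamental theory. It also requires an initial
dilaton value that places the step inside the last $N$ $e$-foldings.

Within these limits, the conclusion of \cite{gong} that the self-coupling
must be tiny holds for every coupling function, with the optimal constants
given by Eqs.~(\ref{lambound}) and (\ref{lamn}). In BD gravity itself, and
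in every attractor theory, no value of the self-coupling makes these models
viable. On the other hand, the restriction to $n\le2/3$ found in
\cite{hkpt} is a property of the couplings chosen there. With a step type
coupling, a massless dilaton saves the quadratic and quartic models, and new
inflation as well.

\end{document}
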